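\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\bn}{{\mathbf n}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sJ}{{\mathcal J}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sU}{{\mathcal U}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fm}{{\mathfrak m}}
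\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fv}{{\mathfrak v}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\git}{/\!\!/}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}

\begin{document}

\title[Witt-valued counts of representations]{Witt-valued counts of representations and knot concordance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use Euler classes in Witt cohomology to count the irreducible $\PGL_2$-representations of a knot group with prescribed meridian, over any field of characteristic zero. The character scheme need not be finite or proper, but weighting each character by the norm form of its quaternion algebra gives a well-defined count. By means of a wall-crossing formula for norm one tori, we show that this count is the Witt class of the hermitian Seifert form. Over the real numbers this is a signature formula of the type proved by Lin, Herald and Heusener-Kroll. For the generic meridian, the count is a complete invariant of algebraic concordance. For a knot in a homology sphere there is one further term, given up to sign by Casson's invariant.
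\end{abstract}
\maketitle

\section*{Introduction}
An Euler class in Witt cohomology turns an oriented enumerative problem over a field $k$ into an element of the Witt ring $W(k)$. Marc Levine \cite{Lev} has developed a calculus for these classes, based on $\SL_2$ and the normalizer of its torus, and has used it to count lines on hypersurfaces, extending the count of Kass-Wickelgren \cite{KW}. These counts are determined by the corresponding real and complex counts, and Bachmann-Wickelgren \cite{BW} show that this always happens for Euler numbers on smooth proper schemes over $\Z$. One would like to have problems for which the torsion in the Witt ring carries essential information, and in which this information has a meaning of its own. We show here that the representations of a knot group form such a problem.

The real count has a long history. Following Casson \cite{AM}, Lin \cite{Lin} counted with signs the trace-free $\SU(2)$-representations of a knot group, and obtained half the signature of the knot. Herald \cite{Herald} and Heusener-Kroll \cite{HK} extended this to other meridians. Up to sign, their count is half the signature of the hermitian matrix
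\[
S_\omega=(1-\omega)V+(1-\omega^{-1})V^t,
\]
where $V$ is a Seifert matrix and $\omega$ is the ratio of the eigenvalues of the meridian. Dunfield-Rasmussen \cite{DR} have a companion theory for $\SL_2(\R)$, for small knots. On the arithmetic side, Chinburg-Reid-Stover \cite{CRS} attach a quaternion algebra to a curve of characters and relate its ramification to the Alexander polynomial.

Our main result, Theorem~\ref{thm:Main}, recovers the whole Witt class of $S_\omega$ from the irreducible representations. Put $s=\omega+\omega^{-1}$ and $F=\Q(s)$, and let $X_F$ be the $F$-scheme of irreducible $\PGL_2$-characters of a knot $K\subset S^3$ with meridian of type $\omega$. If $X_F$ is finite and reduced, the theorem reads
\[
\sum_{x\in X_F}\Tr_{F(x)/F}\bigl(\<\Jac(x)\>\cdot\bn_x\bigr)=[S_\omega]\quad\text{in }W(F).
\]
Here $\Jac(x)$ is a Jacobian determinant of the relations of the knot group, $\bn_x$ is the norm form of the quaternion algebra of $x$, and $[S_\omega]$ is the quadratic form $z\mapsto z^*S_\omega z$. The theorem itself makes no assumption on $K$ or on $X_F$.

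Section~\ref{sec:Degree} contains the facts we need on Euler classes, and a construction of degrees on non-proper schemes. This rests on an observation going back to \cite{CRS}: the quaternion algebra splits at infinity. In section~\ref{sec:Wall} we prove a general wall-crossing formula, which describes what happens to the weighted count when solutions run into a fixed point of a norm one torus. The blow-up used there is an algebraic counterpart of the real resolution in \cite{DR}, which builds on work of Frohman-Klassen \cite{FK}. We compute boundaries in the manner of \cite[\S\S4, 5]{Lev}.

We define the count for knots in section~\ref{sec:Knots} and evaluate it in section~\ref{sec:Main}, allowing knots in any integral homology sphere. Section~\ref{sec:Appl} has the applications. Two knots in $S^3$ have the same count exactly when they are algebraically concordant, so the counts form a group $\Z^\infty\oplus(\Z/2)^\infty\oplus(\Z/4)^\infty$. We also obtain a formula for the corestrictions of the quaternion algebras, and an existence theorem for representations in $p$-adic division algebras.

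\section{Euler classes and degrees on non-proper schemes}\label{sec:Degree}
All fields have characteristic zero and all schemes are quasi-projective over a field $k$. For such a scheme $Z$ we have the Rost-Schmid complex
\[
C_i(Z)=\bigoplus_{z\in Z_{(i)}}W(k(z),\det\Omega_{k(z)/k});
\]
see \cite{Fasel, Feld}. Its differential $d_Z$ is the sum of the second residue maps $\partial_v$ on the normalizations of the closures of the points, followed by transfers. Proper maps induce maps of complexes, as does multiplication by a non-degenerate quadratic bundle on $Z$. We write $H_i(Z)$ for the homology. If $Z$ is closed in a smooth scheme $Y$ of dimension $d$, then $H_i(Z)=H^{d-i}_Z(Y,\sW(\det\Omega_Y))$, with $\sW$ the sheaf of Witt rings. The trace forms give a map $\deg:C_0(Z)\to W(k)$, which vanishes on boundaries if $Z$ is proper.

Let $B$ be $\Spec k$ or an open subscheme of $\Spec k[s]$; in the second case we trivialize $\Omega_B$ by $ds$ and put $F=k(s)$. Let $Y\to B$ be smooth of relative dimension $r$, and let $f$ be a section of a rank $r$ bundle $\sE$ on $Y$, with zero scheme $X$. Pulling back the Thom class gives
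\[
e(\sE,f)\in H^r_X(Y,\sW(\det{}^{-1}\sE)).
\]
An orientation $o:\det T_{Y/B}\xrightarrow{\sim}\det\sE$ then gives a class
\[
[X]:=\<o\>\cdot e(\sE,f)\in H_{\dim B}(X),
\]
depending only on a neighborhood of $X$. We will use the following standard properties \cite{BW, DJK, Fasel}. The signs in the identifications, which depend only on dimensions, are normalized by the case of transverse sections.
\begin{enumerate}
\item[(E1)] For $B=\Spec k$, a simple zero $x$ contributes $\<\det df_x\>$ to $[X]$, the determinant being taken with respect to $o$.
\item[(E2)] The class $[X]$ is compatible with extension of $k$ and with passage to the generic fiber. For $\dim B=1$, the class of the fiber over $s_0\in B(k)$ is the boundary of $\<s-s_0\>\cdot[X]$.
\item[(E3)] Let $0\to\sE'\to\sE\to\sE''\to0$ be exact, and suppose that the image of $f$ in $\sE''$ is transverse to zero relative to $B$, with zero scheme $Y'$. Then $[X]$ is the class defined by $(Y',\sE',f)$ with the induced orientation.
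\item[(E4)] Let $P\subset Y$ be a smooth divisor and let $\theta$ be a section over $Y-P$ of the sheaf $\sW(\det\Omega_Y\otimes\det\sE)$. Then the boundary of $\theta\cdot e(\sE,f)$ in $H_*(X\cap P)$ is $\pm\partial_P(\theta)\cdot e(\sE_{|P},f_{|P})$, with a sign depending only on the dimensions.
\end{enumerate}
The last property is the module structure of the localization sequence.

\begin{definition}
Let $Z\subset Z'$ be an open immersion of $B$-schemes, and let $\sA$ be a quaternion Azumaya algebra on $Z$. We call $\sA$ {\em bounded in $Z'$} if, for each complete discrete valuation ring $\sO$ over $B$ with fraction field $L$, every point of $Z(L)$ at which $\sA$ is a division algebra extends to a point of $Z'(\sO)$.
\end{definition}

We always write $\bn$ for the reduced norm form of $\sA$.

\begin{lemma}\label{lem:Degree}
1. Suppose that $B=\Spec k$ and that $\sA$ is bounded in $Z$. Then $\gamma\mapsto\deg(\bn\gamma)$ defines a homomorphism $H_0(Z)\to W(k)$.\\
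2. Suppose that $\dim B=1$ and that $\sA$ is bounded in $Z'$. Let $\gamma\in C_1(Z)$ be a cycle, with generic fiber $\gamma_F$. Then $d_{Z'}(\bn\gamma)$ is supported in $Z'-Z$. For a closed point $p\in B$, the residue $\partial_p\deg(\bn\gamma_F)$ is the degree over $k(p)$ of the part of $d_{Z'}(\bn\gamma)$ lying over $p$.
\end{lemma}

\begin{proof}
Put $Z'=Z$ in (1), and choose a compactification $Z'\subset\bar Z$ over $B$. Take a curve in $Z$ and a place $v$ of its function field with center in $\bar Z-Z'$. By boundedness $\sA$ splits over the completion at $v$. So $\bn$ is hyperbolic there, and $\partial_v$ vanishes on all multiples of $\bn$. Hence $d_{\bar Z}(\bn\gamma)=d_{Z'}(\bn\gamma)$ for every chain $\gamma\in C_1(Z)$, and the restriction of this boundary to $Z$ is $\bn\cdot d_Z\gamma$. Both assertions follow by pushing forward along $\bar Z\to B$.
\end{proof}

\section{Wall-crossing for a norm one torus}\label{sec:Wall}
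In this section $B$ is open in $\Spec k[s]$. Fix a unit $\delta$ on $B$, and let $E=\sO_B[\sqrt\delta]$, with conjugation $a\mapsto\bar a$. Let $T$ be the torus $\{a\bar a=1\}$, with Lie algebra $\ft=\sO_B\sqrt\delta$. We put $\nu=\<1,-\delta\>$, so that $\<a\bar a\>\nu=\nu$ for a unit $a$ of $E$. A star denotes conjugate transpose. For a non-singular hermitian matrix $H$, we write $[H]$ for the Witt class of the quadratic form $z\mapsto z^*Hz$. If $H$ is diagonal with entries $h_i$, then $[H]=\nu\cdot\<h_1,\ldots,h_n\>$.

Let $A=E\oplus Ej$ be the split quaternion algebra with $j^2=1$ and $ja=\bar aj$. The torus acts on $A$ by the automorphisms
\[
t\cdot(w+zj)=w+tzj;
\]
for $t=a/\bar a$ this is conjugation by $a$. Each $T$-torsor over a $B$-scheme $Y$ thus defines a twisted form $\sA\supset E$ of $A$, whose sections are the equivariant maps from the torsor to $A$. For the torsor $\{a\bar a=b\}$, the section $aj$ has square $b$, and so
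\begin{equation}\label{eqn:Norm}
\bn=\nu\cdot\<1,-b\>.
\end{equation}

Let $\fv=\ft^m\oplus E^n$, $n\ge1$, considered as a vector bundle over $B$. We let $T$ act trivially on $\ft^m$ and by multiplication on $E^n$.

\begin{definition}
Let $U$ be a smooth $B$-scheme with a $T$-action and an equivariant trivialization $T_{U/B}\cong U\times_B\fv$. A {\em balanced system} on $U$ is a pair of equivariant maps $f:U\to\fv$ and $\sigma:U\to\Hom(\fv,\ft)$ with $\sigma(f)=0$.
\end{definition}

Consider an open subset of $U$ which is a $T$-torsor over a scheme $Y$, and on which $\sigma$ is surjective. Then $\ker\sigma$ descends to a bundle $\sE$ on $Y$, and $f$ descends to a section of $\sE$. At a point $x$ of the torsor, let $\xi\in\fv$ be the infinitesimal action of $\sqrt\delta$, and choose $\eta\in\fv$ with $\sigma(\eta)=\sqrt\delta$. Contracting a volume form of $\fv$ with $\xi$ and with $\eta$ gives volume forms on $T_{Y/B}=\fv/\<\xi\>$ and on $\sE$. We let $o$ be the orientation which matches these two forms. The determinant in (E1) is then
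\begin{equation}\label{eqn:Jac}
\Jac(x)=\det(df_x+\eta\otimes\varphi:\fv\to\fv),
\end{equation}
where $\varphi$ is any linear form with $\varphi(\xi)=1$.

We now study a balanced system near a fixed point. Write points of $\fv$ as $(u,z)$. The invariants $u$ and $y=zz^*$ identify $\fv\git T$ with $\ft^m\times\sC$, where $\sC$ is the cone of hermitian matrices of rank at most one. The quotient map is a $T$-torsor over $\{y\neq0\}$.

Let $U\subset\fv$ be an invariant neighborhood of the zero section, with a trivialization of $T_{U/B}$ which is the standard one along the zero section. Shrinking $U$, we may assume it is the inverse image of an open subset $U'$ of the quotient. Let $(f,\sigma)$ be a balanced system on $U$ with $f(0)=0$. Write $f=(f^0,f^1)$ and
\[
\sigma(\eta^0,\eta^1)=\sigma^0(\eta^0)+\zeta^*\eta^1-\eta^{1*}\zeta;
\]
this defines an equivariant map $\zeta:U\to E^n$. By equivariance, the linear terms of $f^0$, $f^1$ and $\zeta$ have the form $D_0u$, $D_1z$ and $D_2z$. We assume
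\begin{equation}\label{eqn:Hyp}
\det D_0=1,\quad D_2\text{ is invertible over }B,\quad D_1\text{ is invertible over }F.
\end{equation}
The linear terms of the equation $\sigma(f)=0$ give $\sigma^0(0)=0$, and the quadratic terms then show that
\[
H:=D_2^*D_1
\]
is hermitian. Let $X'\subset U'$ be the image of $f^{-1}(0)$, and let $X=X'\cap\{y\ne0\}$. We will see that near the zero section, $\sigma$ is surjective wherever $y\neq0$, so that $[X]$ is defined there.

\begin{theorem}\label{thm:Wall}
Assume \eqref{eqn:Hyp}. Let $p$ be a closed point of $B$ and let $0_p\in X'$ be the origin over $p$.\\
1. If $\det H(p)\neq0$, then $0_p$ is not in the closure of $X$.\\
2. If $\gamma$ is a cycle representing $[X]$, then the coefficient of $d_{X'}(\bn\gamma)$ at $0_p$ is $\partial_p[H]$.
\end{theorem}

\begin{proof}
We may shrink $B$ around $p$ and $U'$ around $0_p$. We take $U'$ affine and $H$ invertible away from $p$.

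We first remove the variables $u$. The map $f^0$ descends to $U'$, and $\partial f^0/\partial u$ is invertible near $0_p$. So $\sC':=\{f^0=0\}$ is \'etale over $\sC$, and we may assume that only the zero section lies over the vertex of $\sC$. The equivariant maps $U\to E$ are generated by the $z_i$ over the invariants. Thus $f^1=\tilde D_1z$ and $\zeta=\tilde D_2z$ for matrices $\tilde D_i$ on $U'$ extending $D_i$, and we may assume $\tilde D_2$ is invertible. In particular $\sigma$ is surjective on $E^n$ wherever $y\ne0$, and the projection $\sE\to\ft^m$ is surjective.

We apply (E3) to this projection, and then apply the automorphism $\tilde D_2^*$ to $E^n$. This reduces us to
\[
Y=\sC'-\{0\},\qquad\sE=\{\eta\in E^n\mid z^*\eta=\eta^*z\},\qquad f=\tilde Hz,
\]
with $\tilde H=\tilde D_2^*\tilde D_1$. From now on $o$ denotes the orientation of this bundle defined by the standard trivialization of the tangent bundle of $E^n$. The induced orientation differs from $o$ by three units on $\sC'$. Two of them, coming from $\det(\partial f^0/\partial u)$ and from the trivialization of $T_{U/B}$, are equal to $1$ on the zero section. The third, coming from $\tilde D_2^*$, is a norm from $E$ and so acts trivially on $\bn$. Hence
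\[
\bn\cdot[X]=\<\epsilon\>\,\bn\<o\>\cdot e(\sE,\tilde Hz)
\]
for a unit $\epsilon$ on $\sC'$ which is $1$ on the zero section.

Next we blow up the vertex. Let $(E^n)^\circ$ be the scheme of unimodular vectors and let $\bP=(E^n)^\circ/E^\times$, the Weil restriction of projective $(n-1)$-space. Put
\[
\tilde\sC=((E^n)^\circ\times\A^1)/E^\times,\qquad a\cdot(v,b)=(av,b/a\bar a).
\]
The map $(v,b)\mapsto bvv^*$ from $\tilde\sC$ to $\sC$ is proper, contracts the divisor $\bP=\{b=0\}$, and is an isomorphism elsewhere. A local choice of $v$ on $\bP$ makes $b$ a coordinate on the fibers of the line bundle $\tilde\sC\to\bP$. Our torsor is then $\{z=av\mid a\bar a=b\}$, so \eqref{eqn:Norm} applies.

The pairs $(v,\eta)$ with $v^*\eta=\eta^*v$, modulo simultaneous multiplication by $E^\times$, form a vector bundle $\sJ$ on $\bP$. On the smooth scheme $\tilde Y=\tilde\sC\times_\sC\sC'$, the section $\tilde Hv$ of $\sJ$ extends $(\sE,f)$, and its restriction to $\bP$ is $Hv$. If $\det H(p)\neq0$, this has no zero on $\bP_p$. As $\tilde Y\to\sC'$ is proper, (1) follows.

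We claim that $o$ extends to an orientation on $\tilde\sC$. The scaling $(z,\eta)\mapsto(tz,t\eta)$, $t\in\G_m$, multiplies $b$ by $t^2$ and acts trivially on $\bP$ and $\sJ$. The two volume forms which define $o$ have weights $2n$ and $2n-2$ for this action, and they vanish nowhere on $\{b\neq0\}$. Locally on $\bP$ they are therefore $b^{n-1}db$ times a generator of $\det\Omega_{\bP/B}$, and $b^{n-1}$ times a generator of $\det^{-1}\sJ$. So
\begin{equation}\label{eqn:Or}
o=db\wedge o',\qquad o'\text{ a local generator of }\det\Omega_{\bP/B}\otimes\det\sJ,
\end{equation}
which proves the claim. Thus $\nu\<o\>$ has no residue along $\bP$. Put
\[
\theta=(\bn-\nu)\<o\>=\nu\<-b\>\<o\>.
\]
Since $\epsilon=1$ on $\bP$, property (E4) shows that the boundary of $\bn\cdot[X]$ in $\tilde Y$ is
\begin{equation}\label{eqn:Bdry}
\pm\,\partial_\bP(\theta)\cdot e(\sJ,Hv)\in H_0(\bP_p).
\end{equation}
By proper push-forward, the coefficient we want is the degree of \eqref{eqn:Bdry}. In particular, it depends only on $H$.

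To compute this degree, we obtain the same boundary from an eigenvalue problem. Over the local ring at $p$, we can repeatedly split off a vector $v$ for which $v^*Hv$ has minimal valuation. So, after shrinking $B$, there is an $H$-orthogonal basis $v_1,\ldots,v_n$ of $E^n$; put $h_i=v_i^*Hv_i$. Choose $q_i\in k^\times$ so that the $\tau_i=h_i/q_i$ are distinct elements of $F$. Let $Q$ be the invertible hermitian matrix for which the $v_i$ are orthogonal and $v_i^*Qv_i=q_i$. On $\bP\times\A^1$, with coordinate $\tau$ on $\A^1$, consider the section $(H-\tau Q)v$ of $\sJ$. Its zero scheme $\Gamma$ is proper over $B$, since $\prod_i(\tau-\tau_i)$ vanishes on it.

Put $q=v^*Qv$. The equation $\tau=bq$ identifies the open subsets $\{q\neq0\}$ of $\tilde\sC$ and of $\bP\times\A^1$. By \eqref{eqn:Or}, it transforms $\theta$ into
\[
\nu\<-\tau/q\>\<q^{-1}d\tau\wedge o'\>=\nu\<-\tau\>\<d\tau\wedge o'\>.
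\]
So $\theta$ extends across $\{q=0\}$ to all of $\bP\times\G_m$. Its residue along $\{\tau=0\}$ agrees with $\partial_\bP(\theta)$ generically, hence everywhere, as $\sW$ is an unramified sheaf. By (E4), the class
\[
\theta\cdot e(\sJ,(H-\tau Q)v)\in H_1(\Gamma-\{\tau=0\})
\]
also has boundary \eqref{eqn:Bdry}. Since $\Gamma$ is proper over $B$, the degree of \eqref{eqn:Bdry} is the residue at $p$ of the degree of the generic fiber of this class.

The generic fiber of $\Gamma$ consists of the $n$ rational points $(v_i,\tau_i)$. They lie in $\{q\ne0\}$ and have $b=h_i/q_i^2$. In the coordinates $z$, the section is
\[
f_Q(z)=Hz-(z^*Qz)Qz.
\]
Let $z$ be a geometric point over $(v_i,\tau_i)$, so that $z^*Qz=\tau_i$. The map $Q^{-1}df_Q$ is multiplication by $\tau_l-\tau_i$ on $Ev_l$ for $l\neq i$, sends $z$ to $-2\tau_iz$, and kills $\xi=\sqrt\delta z$. In \eqref{eqn:Jac} we may take $\eta=Q\xi/2\tau_i$, which gives
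\[
\Jac(z)=-(\det Q)^2\prod_{l\ne i}(\tau_l-\tau_i)^2.
\]
So the zeros are simple, and by (E1) the generic fiber has degree
\[
\sum_i\nu\<-h_i\>\<-1\>=[H].\qedhere
\]
\end{proof}

\section{Characters of knot groups}\label{sec:Knots}
Let $K$ be an oriented knot in an oriented integral homology sphere $M$, and let $\pi=\pi_1(M-K)$. We use Lin's presentation of $\pi$; see \cite{Lin2}, and \cite[\S3]{NY} for homology spheres. Choose a Seifert surface $\Sigma$ of genus $g\ge1$ such that the closure of $M-\Sigma\times[-1,1]$ is a handlebody, and put $n=2g$. Choose free generators $a_1,\ldots,a_n$ of $\pi_1(\Sigma)$ for which the boundary is
\[
c(a)=[a_1,a_2]\cdots[a_{n-1},a_n],\qquad[a,a']=aa'a^{-1}a'^{-1}.
\]
Let $x_1,\ldots,x_n$ be free generators of the fundamental group of the handlebody, with $\lk(x_i,a_l)=\delta_{il}$. The two push-offs of $a_i$ are words $\alpha_i$, $\beta_i$ in the $x_l$, and
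\[
\pi=\<\mu,x_1,\ldots,x_n\mid\mu\alpha_i\mu^{-1}=\beta_i,\ i=1,\ldots,n\>,
\]
with $\mu$ a meridian. Let $V=(\lk(\alpha_i,a_l))$ be the Seifert matrix, and let $J$ be the block sum of $g$ copies of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. After reversing the order of the generators if necessary, we have the following properties.
\begin{enumerate}
\item[(P1)] The exponent matrices of $\alpha$ and $\beta$ are $V$ and $V^t$, and $V^t-V=J$.
\item[(P2)] $c(\alpha)=c(\beta)$ in the free group on the $x_i$.
\item[(P3)] The $\alpha_i$ and $\beta_i$ together generate this free group.
\end{enumerate}
The last two hold because the boundary of the handlebody is the double of $\Sigma$.

From now on we take
\[
B=\Spec\Q[s,\delta^{-1}],\qquad\delta=s^2-4,\qquad E=\sO_B[\omega]/(\omega^2-s\omega+1).
\]
Thus $\omega\in T(B)$, and $1\pm\omega$ are units, with norms $2\pm s$. We write the Alexander polynomial as $\Delta(s)=\omega^{-g}\det(V^t-\omega V)\in\Z[s]$.

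Let $G$ be the group of norm one elements of $A$, with Lie algebra $\fg=\ft\oplus Ej$. We trivialize the tangent bundle of $G^n$ by right translation, with $\fv=\fg^n=\ft^n\oplus E^n$. Put
\[
R=\{x\in G^n\mid\omega\cdot\alpha_i(x)=\beta_i(x),\ i=1,\ldots,n\},\qquad X'=R\git T.
\]
Over an algebraically closed field, a representation $\pi\to\PGL_2$ lifts to $\SL_2$, and the lift is unique on the commutator subgroup, which contains the $x_i$. So $R$ parametrizes the representations in $\operatorname{Aut}(A)\cong\PGL_2$ sending $\mu$ to $\omega$. As $T$ is the centralizer of $\omega$, the scheme $X'$ parametrizes their characters.

Write $x_i=w_i+z_ij$. The invariants are generated by the coordinates of the $w_i$ and of $y=zz^*$. A representation is irreducible, that is, has no fixed point on the projective line, exactly when $y\neq0$. We let $X\subset X'$ be the open subscheme of irreducible characters. A point of $X'-X$ comes from a $T$-fixed point of $R$, and by (P1) the only such point is $x=1$. So $X'-X$ is a single section of $X'\to B$, which we call the zero section. The $T$-torsor over $X$ defines a quaternion algebra $\sA$, and the $x_i$ are sections of $\sA$ of norm one.

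\begin{lemma}\label{lem:Bounded}
The algebra $\sA$ is bounded in $X'$.
\end{lemma}

\begin{proof}
Let $\sO$ be a complete discrete valuation ring over $B$, with fraction field $L$, and take an $L$-point of $X$ at which $\sA$ is a division algebra $D$. The valuation extends to $D$, and the $x_i$ lie in the valuation ring $\sO_D$. Since $2$ and $\sqrt\delta$ are units, $\sO_D$ contains $w_i=(x_i+\sqrt\delta\,x_i\sqrt\delta^{\,-1})/2$. It then contains $z_i\bar z_l=(x_i-w_i)(x_l-w_l)$ as well. As $\sO_D\cap(E\otimes L)=E\otimes\sO$, all the invariants are integral.
\end{proof}

We now present $R$ as the zero scheme of a balanced system. For $h\in G$ put $\kappa(h)=(h-h^{-1})/2\in\fg$, and let $h_E$ be the component of $h$ in $E$. We apply $\kappa$ to tuples componentwise. Let $\sU\subset G^n\times G^n$ be the affine open set of pairs $(h',h)$ for which $c(h)_E$ is invertible and no $h_i'h_i^{-1}$ has trace $-2$. Let
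\[
r(h',h)\in\ft\quad\text{be the component in $\ft$ of}\quad c(h')_E/c(h)_E.
\]
This invariant function vanishes on the diagonal, whose ideal in $\sU$ is generated by the coordinates of $\kappa(h'h^{-1})$. Hence
\begin{equation}\label{eqn:Sigma}
r(h',h)=\sigma(\kappa(h'h^{-1}))
\end{equation}
for some $\sigma:\sU\to\Hom(\fg^n,\ft)$. Averaging over $T$, we take $\sigma$ to be equivariant.

Let $U\subset G^n$ be the inverse image of $\sU$ under $x\mapsto(\omega\cdot\alpha(x),\beta(x))$. We pull $\sigma$ back to $U$ and put
\[
f(x)=\kappa\bigl((\omega\cdot\alpha(x))\,\beta(x)^{-1}\bigr).
\]

\begin{lemma}\label{lem:System}
1. The pair $(f,\sigma)$ is a balanced system on $U$ with zero scheme $R$, and $\sigma$ is surjective at each irreducible point of $R$.\\
2. The resulting class $[X]\in H_1(X)$ does not depend on the choice of $\sigma$.\\
3. One can choose $\sigma$ so that \eqref{eqn:Hyp} holds at $x=1$, with
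\[
H=\frac{\omega V-V^t}{\omega-1}=\frac{S_\omega}{2-s}.
\]
\end{lemma}

\begin{proof}
The action of $T$ does not change components in $E$, so (P2) shows that $r$ pulls back to zero. Thus $\sigma(f)=0$. For $x\in R$ we have $c(\beta(x))=\omega\cdot c(\beta(x))$, so $c(\beta(x))$ lies in $E$ and is invertible. Hence $R\subset U$ and $R=f^{-1}(0)$.

Differentiating \eqref{eqn:Sigma}, we find that at $x\in R$ the map $\sigma$ is the component in $\ft$ of the derivative $dc:\fg^n\to\fg$ at $\beta(x)$. The image of $dc$ is the orthogonal complement of the centralizer in $\fg$ of the $\beta_i(x)$ \cite[\S3.7]{Goldman}. If $\sigma$ vanishes at $x$, then all $\beta_i(x)$ lie in $E$. The same then holds for the $\alpha_i(x)$, and by (P3) for the $x_i$. This proves (1).

Two choices of $\sigma$ agree on $R$. The line joining them therefore gives an oriented bundle with section on a neighborhood of $X\times\A^1$, with zero scheme $X\times\A^1$. So (2) follows from homotopy invariance.

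For (3), the Cayley transform $x_i\mapsto2(x_i-1)(x_i+1)^{-1}$ gives equivariant coordinates $(u,z)\in\fv$ near $x=1$. By (P1),
\[
D_0=V-V^t=-J,\qquad D_1=\omega V-V^t.
\]
To find $D_2$, we work on $\sU$ near $(1,1)$, and let $v',v\in E^n$ be the $z$-coordinates of $h',h$. The component in $E$ of the Lie bracket of $u_1+v_1j$ and $u_2+v_2j$ is $v_1\bar v_2-v_2\bar v_1$. So up to terms of order three,
\[
c(h)_E=1-v^*Jv,\qquad r=v^*Jv-v'^*Jv'.
\]
By \eqref{eqn:Sigma}, the linear term $\zeta_1$ of $\zeta$, which is $E$-linear in $(v',v)$, satisfies
\[
\zeta_1^*(v'-v)-(v'-v)^*\zeta_1=v^*Jv-v'^*Jv'.
\]
The solutions are $\zeta_1=\frac12J(v'+v)+N(v'-v)$ with $N$ hermitian. Every hermitian $N$ occurs: adding to $\zeta$ a hermitian matrix times the $E^n$-component of $\kappa(h'h^{-1})$ preserves \eqref{eqn:Sigma}. We choose
\[
N=\frac{1+\omega}{2(1-\omega)}J,\qquad\text{so that}\qquad\zeta_1=\frac{J(v'-\omega v)}{1-\omega}.
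\]
Substituting $v'=\omega Vz$ and $v=V^tz$ shows that $D_2$ is the scalar $\omega/(1-\omega)$. Its conjugate is $1/(\omega-1)$, which gives the formula for $H$.
\end{proof}

Since $2-s$ is a norm, we have $[H]=[S_\omega]$; we also note that $\det H=\Delta/(s-2)^g$. By Theorem~\ref{thm:Wall}(1), $X$ is closed in $X'$ over the open set $\{\Delta\neq0\}$. Over this set $\sA$ is therefore bounded in $X$ itself, and Lemma~\ref{lem:Degree}(1) justifies the following definition.

\begin{definition}
Let $k$ be a field of characteristic zero and take $s_0\in k$ with $(s_0^2-4)\Delta(s_0)\neq0$. Let $X_{s_0}$ be the fiber of $X$ over $s_0\in B(k)$. The {\em Witt-valued count of representations} is
\[
\Theta(K,s_0)=\deg(\bn\cdot[X_{s_0}])\in W(k).
\]
For $k=F=\Q(s)$ and $s_0=s$, we write $\Theta(K)$.
\end{definition}

If $X_{s_0}$ is finite and reduced, then by (E1) this is $\sum_x\Tr_{k(x)/k}(\<\Jac(x)\>\bn_x)$.

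\begin{remark}\label{rem:Torsion}
The number $\Jac(x)$ is the determinant of an exact complex
\[
0\to\ft\to\fg^n\to\fg^n\to\ft\to0.
\]
Apart from a factor $1/2$ in the first map, this complex arises from the adjoint cochain complex of our presentation by imposing the meridional boundary condition and cancelling two copies of $\fg/\ft$. So, up to sign, squares and the norm $2-s$, the number $\Jac(x)$ is twice the adjoint Reidemeister torsion relative to the meridian \cite{Porti}. For the relation between torsion and orientations in the case of $\SU(2)$, see \cite{Dubois}. We use this remark only in Example~\ref{ex:Eight}.
\end{remark}

\section{The count and the Seifert form}\label{sec:Main}

\begin{theorem}\label{thm:Main}
1. For every knot $K\subset S^3$ we have
\[
\Theta(K)=[S_\omega]\quad\text{in }W(\Q(s)).
\]
2. For a knot $K$ in an integral homology sphere $M$, we have
\[
\Theta(K)=[S_\omega]+8\ell\cdot\<1,4-s^2\>,
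\]
where $\ell$ is, up to sign, the Casson invariant $\lambda(M)$.\\
3. Let $k$ be a field of characteristic zero and take $s_0\in k$ with $(s_0^2-4)\Delta(s_0)\ne0$. Then the same formulas, evaluated at $s=s_0$, give $\Theta(K,s_0)\in W(k)$.
\end{theorem}

In particular, for knots in $S^3$ the count does not depend on the presentation. We do not determine the sign in (2).

\begin{proof}
Let $\gamma$ be a cycle representing $[X]$, and let $p$ be a closed point of $B$. By Lemma~\ref{lem:Bounded} and Lemma~\ref{lem:Degree}(2), $\partial_p\Theta(K)$ is the coefficient of $d_{X'}(\bn\gamma)$ at $0_p$. By Lemma~\ref{lem:System} and Theorem~\ref{thm:Wall}, this coefficient is $\partial_p[S_\omega]$. So $\Phi:=\Theta(K)-[S_\omega]$ is unramified on $B$. Milnor's exact sequence for $W(\Q(s))$ \cite[Chap.~6]{Scharlau} gives
\[
\Phi=c_0+c_1\<s-2\>+c_2\<s+2\>,\qquad c_i\in W(\Q).
\]
By \eqref{eqn:Norm} and the projection formula, $\Phi$ is a multiple of $\nu$. It therefore vanishes over $\Q((s^{-1}))$, where $\delta$ is a square. By Springer's theorem, $c_0=0$ and $c_1=-c_2$. As $s+2$ is a norm, we obtain
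\[
\Phi=c_2\<s+2\>\nu=c_2\,\nu.
\]

We determine $c_2$ from the residue at $s=2$. For $z=v+\omega v'$ with $v,v'\in F^n$, and with $V_+=V+V^t$, we have
\[
2z^*Hz=v^tV_+v+s\,v^tV_+v'+v'^tV_+v'-(s+2)\,v^tJv'.
\]
At $s=2$ this becomes $(v+v')^tV_+(v+v')-4(v+v')^tJv'$, which is non-degenerate and hyperbolic. So $[S_\omega]$ has no residue at $s=2$. Hence $\pm c_2$ is the residue of $\Theta(K)$, which is a sum of terms
\begin{equation}\label{eqn:Terms}
\Tr_{\Q(v)/\Q}\,\partial_v(\bn_x\gamma_x).
\end{equation}
Here $x$ is a closed point of $X_F$, and $v$ is a place of $F(x)$ over $s=2$, with residue field the number field $\Q(v)$.

Let $D$ be the completion of $\sA_x$ at $v$. The term \eqref{eqn:Terms} vanishes if $D$ is split, so suppose $D$ is a division algebra, with residue algebra $\bar D=\sO_D/\fm_D$. Sending $\mu$ to $(1+\omega)/2$ and $x_i$ to $x_i$ defines a homomorphism $\pi\to\sO_D^\times$, whose image is non-abelian since $x$ is irreducible. As $1-\omega$ has norm $2-s$, the meridian maps into $1+\fm_D$. We thus get a homomorphism
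\[
\bar\rho:\pi_1(M)\to\bar D^\times.
\]
The group $1+\fm_D$ is residually nilpotent, and every nilpotent quotient of $\pi$ is cyclic, since $H_1(\pi)=\Z$. So $\bar\rho$ is non-trivial. For $M=S^3$ this is impossible; thus $c_2=0$, which proves (1).

In general $\pi_1(M)$ is perfect, so $\bar D$ is not commutative. Hence $\bar D$ is a quaternion algebra over $\Q(v)$, the algebra $D$ is unramified, and $\partial_v(\bn_x\gamma_x)$ is a multiple of the norm form of $\bar D$. The norm one group of a $p$-adic quaternion division algebra is prosolvable, so it has no non-trivial perfect subgroup. Therefore $\bar D$ splits at every finite place of $\Q(v)$, and $c_2$ vanishes in $W(\Q_p)$ for all primes $p$. An element of $W(\Q)$ without residues is an integer, and $\<1\>$ has order $8$ in $W(\Q_2)$. So $c_2=8\ell$ for an integer $\ell$, which we identify in Lemma~\ref{lem:Casson} below.

For (3), extend scalars from $\Q$ to $k$ and shrink $B_k$ around $s_0$, so that $\sA$ is bounded in $X$. Apply Lemma~\ref{lem:Degree}(2) to the cycle $\<s-s_0\>\gamma$ on $X-X_{s_0}\subset X$. By (E2), we find that $\Theta(K,s_0)$ is the residue at $s_0$ of $\<s-s_0\>\Theta(K)$. This residue is the value at $s_0$ of $[S_\omega]+8\ell\nu$.
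\end{proof}

It remains to identify $\ell$. The corresponding term in the gauge-theoretic count was found by Herald \cite{Herald}; we give a direct argument for our count.

\begin{lemma}\label{lem:Casson}
We have $\ell=\pm\lambda(M)$.
\end{lemma}

\begin{proof}
Take $k=\R$ and $\omega=e^{i\vartheta}$, with $\vartheta>0$ small. Then $[S_\omega]$ has signature zero, so $\Theta(K,2\cos\vartheta)$ has signature $16\ell$. The form $\bn$ has signature $4$ at the real points where $\sA$ is Hamilton's algebra, and signature zero at the others. Twisting by the non-trivial $T$-torsor identifies the former part of $Y(\R)$ with an open subset of $\SU(2)^n/S^1$, where $f$ and $\sigma$ are given by the same formulas. The zero set of $f$ in this part is compact. The real cycle class map with supports is compatible with Thom classes and pull-backs \cite{HWXZ}, so the topological Euler number of $(\sE,f)$ on this part is $4\ell$. We compute it by letting $\vartheta$ tend to zero.

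Let $Z\subset\SU(2)^n$ be the set of solutions $x\neq1$ of $\alpha(x)=\beta(x)$, that is, the set of irreducible representations of $\pi_1(M)$. By (P1), the solution $x=1$ of $\omega\cdot\alpha(x)=\beta(x)$ is non-degenerate at $\vartheta=0$, and hence isolated uniformly for small $\vartheta$. So $Z$ is compact. Fix a small compact invariant neighborhood $Z^+$ of $Z$. For small $\vartheta$, all the irreducible zeros of $f$ lie in its interior.

As in \eqref{eqn:Sigma}, near the diagonal we may write
\[
\kappa(c(h')c(h)^{-1})=\hat\sigma(\kappa(h'h^{-1})),
\]
with $\hat\sigma$ a smooth $\SO(3)$-equivariant map to $\Hom(\fg^n,\fg)$, equal to $dc$ on the diagonal. We pull $\hat\sigma$ back to $Z^+$ as before. By (P3), $\beta(x)$ is irreducible for $x\in Z$, so $\hat\sigma$ is surjective on $Z^+$ for small $\vartheta$. Let $\sF$ be its kernel, and let $f'$ be the orthogonal projection of $f$ to $\sF$.

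Write $c(\beta(x))=a+wj$. By (P2), $\hat\sigma(f)=\kappa((a+\omega wj)(a+wj)^{-1})$. This vanishes when $w=0$, and its component in $Ej$ is $(\omega-1)awj$. For $\vartheta\neq0$, the section $(f',wj)$ of $\sF\oplus Ej$ therefore has the same zeros as $f$. At these zeros, $\sigma$ is the component of $\hat\sigma$ in $\ft$. Near them, the projection to $\sF$ and the $Ej$-component of $\hat\sigma$, divided by $(\omega-1)a$, thus give an isomorphism $\sE\cong\sF\oplus Ej$ taking $f$ to $(f',wj)$. It respects the orientations up to one overall sign. The section $(f',wj)$ is also defined for $\vartheta=0$, and has no zero on the boundary of $Z^+$ for small $\vartheta\ge0$. So we may compute its Euler number at $\vartheta=0$.

For $\vartheta=0$ we have $f'=f$, and $(\sF,f)$ descends to $Z^+/\SO(3)$. Its Euler number there is the intersection number of the spaces of irreducible characters of $\Sigma\times[-1,1]$ and of the complementary handlebody, inside that of their common boundary. By definition this is $\pm2\lambda(M)$ \cite{AM}. Finally, $Ej=\fg/\ft$ gives the vertical tangent bundle of the $S^2$-bundle $Z^+/S^1\to Z^+/\SO(3)$, and contributes the factor $\chi(S^2)=2$. Hence $4\ell=\pm4\lambda(M)$.
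\end{proof}

\section{Concordance and division algebras}\label{sec:Appl}
In this section all knots lie in $S^3$. A knot is {\em algebraically slice} if its Seifert form vanishes on a rational subspace of half dimension. Two knots with Seifert matrices $V$, $V'$ are {\em algebraically concordant} if $V\oplus-V'$ has this property. By work of J.~Levine \cite{JLev} and Stoltzfus \cite{Stoltzfus}, the algebraic concordance classes form a group isomorphic to $\Z^\infty\oplus(\Z/2)^\infty\oplus(\Z/4)^\infty$.

\begin{corollary}\label{cor:Concordance}
The count $\Theta(K)\in W(\Q(s))$ is additive under connected sum. Two knots have the same count if and only if they are algebraically concordant.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:Main}, we need only the known fact that $[S_\omega]=0$ forces $V$ to vanish on a subspace of half dimension. We recall the argument. Put $t=(1+\omega)/(1-\omega)$, so that $\bar t=-t$ and $2H=V_++tJ$. If $[H]=0$, then $H$ is hyperbolic as a hermitian form over $\Q(t)$, since an anisotropic hermitian form has an anisotropic quadratic form. The linking form on the cokernel of $V_++tJ$ over $\Q[t]$ is then metabolic. The constant vectors identify this cokernel with $\Q^n$, and the linking form is
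\[
v^t(V_++tJ)^{-1}v'=t^{-1}v^tJ^{-1}v'-t^{-2}v^tJ^{-1}V_+J^{-1}v'+\cdots\ \in\Q(t)/\Q[t].
\]
If $P\subset\Q^n$ is a metabolizer, both $J$ and $V_+$ vanish on $J^{-1}P$, and so does $V$.
\end{proof}

\begin{corollary}\label{cor:Division}
Let $k$ be a field of characteristic zero and take $s_0\in k$ with $(s_0^2-4)\Delta(s_0)\neq0$. Let $D_K$ be the quaternion algebra $(s_0^2-4,\Delta(s_0))$ over $k$.\\
1. If $X_{s_0}$ is finite, then
\[
\sum_{x\in X_{s_0}}\operatorname{length}(\sO_{X_{s_0},x})\cdot\operatorname{cor}_{k(x)/k}[\sA_x]=[D_K]\quad\text{in }\operatorname{Br}(k).
\]
2. Suppose that $D_K$ is not split, or more generally that $[S_\omega]\in W(k)$ is non-zero at $s_0$. Then there are a finite extension $L/k$, a quaternion division algebra $D$ over $L$, and an irreducible representation $\pi\to D^\times/L^\times$ for which the meridian has adjoint trace $1+s_0$.
\end{corollary}

\begin{proof}
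The Clifford invariant of $[H]$ is $(\delta,(-1)^g\det H)$. As $\det H=\Delta/(s-2)^g$ and $2-s$ is a norm, this is $[D_K]$. If $X_{s_0}$ is finite, the coefficient of $[X_{s_0}]$ at $x$ has rank congruent to the length modulo two, since the Euler class lifts the top Chern class. Its product with $\bn_x$ therefore has Clifford invariant $\operatorname{length}(\sO_{X_{s_0},x})[\sA_x]$. The Clifford invariant takes transfers to corestrictions \cite{Arason}, so (1) follows from Theorem~\ref{thm:Main}(3).

For (2), we have $\Theta(K,s_0)\ne0$. So $\bn_x\neq0$ for some closed point $x$ of $X_{s_0}$, and we take $D=\sA_x$.
\end{proof}

For $k=\R$, assertion (2) is the existence theorem for $\SU(2)$-representations of \cite{Herald, HK}. If moreover $|s_0|<2$ and $X_{s_0}$ is finite and reduced, taking signatures in Theorem~\ref{thm:Main}(3) shows that the signs of $\Jac(x)$, summed over the $\SO(3)$-characters, give half the signature of $S_\omega$. For a $p$-adic field $k$, assertion (2) applies whenever the Hilbert symbol $(s_0^2-4,\Delta(s_0))$ is $-1$. For $k=\Q(s)$, it shows that a knot which is not algebraically slice has a curve of irreducible characters whose quaternion algebra is not split over the function field.

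\begin{ex}\label{ex:Eight}
We compare Theorem~\ref{thm:Main} with the known formulas for the figure-eight knot. Here
\[
V=\begin{pmatrix}1&0\\1&-1\end{pmatrix},\qquad\Delta=3-s,\qquad[S_\omega]=\nu\cdot\<1,s-3\>.
\]
The scheme $X_F$ is the spectrum of
\[
L=F[u]/(u^2+(3-s)u+3-s)=F(\sqrt d),\qquad d=(s-3)(s+1).
\]
We may take $2+u$ to be the trace of the commutator of the two standard meridional generators, and then $\sA=(\delta,u)$ by \cite[\S3.6]{MR}. The adjoint torsion is $\pm\sqrt d/2$ \cite{Porti}. By Remark~\ref{rem:Torsion},
\[
\Theta(K)=\pm\,\nu\cdot\Tr_{L/F}\bigl(\<\sqrt d\>\cdot\<1,-u\>\bigr).
\]
The form $\Tr_{L/F}\<\sqrt d\>$ is hyperbolic. The form $\Tr_{L/F}\<u/\sqrt d\>$ represents $\pm1$ and has determinant $s-3$. So the right-hand side is $\pm\nu\<1,s-3\>$. This agrees with the theorem, since the figure-eight knot has concordance order two.

All the signatures of this class are zero, so every signed count of $\SU(2)$-representations vanishes. The class itself is non-zero, since its Clifford invariant $(s^2-4,3-s)$ is ramified at $s=3$.
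\end{ex}

\end{document}
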